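\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2.4cm,right=2.4cm,top=3.2cm,bottom=3.2cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
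\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\hocolim}{hocolim}

\title[Realization of bigraded algebras]{Realization of bigraded bidifferential algebras by compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a realization theorem for the bigraded algebra of forms on compact complex manifolds. For each $k$ there is a flag manifold $Q$ such that every rationally defined bigraded bidifferential algebra with only the constants on the two axes becomes, after tensoring with $H^*(Q)$, a model through degree $k$ for the forms on a compact complex manifold. In this range one can therefore prescribe Bott--Chern cohomology rings, Fr\"olicher differentials and Aeppli--Bott--Chern--Massey products simultaneously.
\end{abstract}

\maketitle

\section{Introduction}

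Realization theorems have been part of rational homotopy theory since its beginning. Quillen and Sullivan showed that every simply connected rational differential graded algebra of finite type is the model of a space \cite{Qu69}, \cite{Su77}, and it is known which of these algebras come from closed smooth or almost complex manifolds \cite{Su77}, \cite{Mi22}. On a complex manifold $X$ the forms carry more structure: they are a commutative bigraded bidifferential algebra (cbba) $A_X$. Its homotopy type in the sense of Milivojevi\'c--Stelzig \cite{MS24} and Stelzig \cite{Ste23} records the Dolbeault, Bott--Chern and Aeppli cohomology, the Fr\"olicher spectral sequence, and the Aeppli--Bott--Chern--Massey (ABC--Massey) products.

What is known about the possible values of this finer invariant comes mostly from examples, found one phenomenon at a time. There are manifolds with long Fr\"olicher differentials \cite{BR14} and with non-trivial ABC--Massey products of length three and four \cite{AT15}, \cite{MS24}. Non-trivial triple products occur on $\del\delbar$-manifolds \cite{ST22} and even on K\"ahler manifolds \cite{PSZ24}. The general problem, which guides the survey \cite{Ste25}, has a structural and a numerical form:
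\begin{enumerate}
\item Which cbba's occur, up to weak equivalence, as the forms on a compact complex manifold?
\item Which relations do the resulting invariants satisfy on all compact complex manifolds?
\end{enumerate}

We show that in any fixed range of degrees, away from the axes and up to a fixed factor, every rationally defined cbba occurs. Call a cbba $B$ with real structure \emph{admissible} if it is of finite type, is defined over $\Q(i)$, and is the sum of the constants and a part in bidegrees $p,q\geq 1$. Our main result, Theorem \ref{main}, says that for every $k$ there is a flag manifold $Q$, depending only on $k$, with the following property. For every admissible $B$ there is a compact complex manifold $X$ such that
\[
A_X\simeq B\otimes H^*(Q)\qquad\text{through degree }k,
\]
as cbba's with real structure. Since $B$ is a retract of the right hand side, nothing about $B$ is lost in this range. It follows that the multiplicities of the zigzags off the axes satisfy no polynomial relation or congruence valid in all dimensions, beyond conjugation symmetry. It also follows that every ABC--Massey product of length three or four that is non-trivial in an admissible cbba is non-trivial on some compact complex manifold. The maximum principle shows that the condition on the axes cannot simply be dropped. The dimension of $X$ is large, and we have no control above degree $k$.

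The manifold $X$ is a bundle of nilmanifolds. First we encode $B$ in an ordinary nilpotent Lie algebra with an action of $\GL_n(\C)$, storing bidegrees in exterior powers of the standard representation. This Lie algebra has no complex structure, and the central step is to enlarge it to one that does, without changing the homotopy type it encodes. The enlargement is an algebra of based loops, with a complex structure coming from the Birkhoff decomposition. We obtain a complex nilmanifold whose $\GL_n(\C)$-invariant cochains are a model for $B$.

We then pass to these invariants geometrically. We construct a compact complex manifold $Y$ with the low degree cohomology of a flag manifold and a representation $\pi_1(Y)\to\SL_n(\Z[i])$, such that the relevant non-trivial flat bundles have no Dolbeault cohomology in low degrees. Finally, $X$ is the associated flat bundle over $Y$.

\subsection*{Related work}
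Stelzig studies the linear relations among cohomological invariants in a fixed dimension in \cite{Ste22}. The Lie models of Section \ref{sec:lie} are a bigraded form of Quillen's construction; a general Koszul duality theory for bicomplexes is developed by Sopena-Gilboy \cite{SG26}. The complex structure on based loop groups is classical \cite{PS86}. Compact complex manifolds uniformized by Anosov groups, which we use for $Y$, come from \cite{GW12}, \cite{KLP18}, and their cohomology was studied by Dumas--Sanders \cite{DS20}, who also use extension theorems across the limit set. Lemma \ref{lem:group} is a cubical version of a theorem of Januszkiewicz--\'Swi\k{a}tkowski \cite{JS06}.

\section{Preliminaries}

Bicomplexes are bigraded complex vector spaces with anticommuting differentials $\del,\delbar$ of bidegrees $(1,0)$, $(0,1)$. Degree means total degree, and signs follow the Koszul rule. A \emph{real structure} is an antilinear involution exchanging the bidegrees $(p,q)$, $(q,p)$ and the two differentials. An object is \emph{rational} if it has a real structure and is defined, together with that structure, over $\Q(i)$. All maps of cbba's below respect real structures.

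\begin{defi}
A cbba $B$ is \textbf{admissible} if it is rational, each $B^{p,q}$ is finite dimensional, and $B=\C\oplus B^+$ with $B^+$ concentrated in bidegrees $p,q\geq1$.
\end{defi}

\begin{defi}
A map of complexes is a \textbf{$k$-equivalence} if it is bijective on cohomology in degrees $\leq k$ and injective in degree $k+1$, that is, if its cone has no cohomology in degrees $\leq k$. A real map of first quadrant bicomplexes is a $k$-equivalence if it is one with respect to $\delbar$.
\end{defi}

A map of finitely filtered complexes is a $k$-equivalence if it is one on each graded piece. By the K\"unneth formula, $k$-equivalences of first quadrant bicomplexes are stable under tensor products. The next lemma shows that they are the truncated version of the weak equivalences of \cite{MS24}.

\begin{lem}\label{lem:range}
In degrees $<k$, a $k$-equivalence of first quadrant bicomplexes induces isomorphisms on de Rham, Bott--Chern and Aeppli cohomology and on all pages of the Fr\"olicher spectral sequence. It preserves the multiplicities of all zigzags lying in degrees $<k$.
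\end{lem}

\begin{proof}
Let $F$ and $\bar F$ be the column and row filtrations. By conjugation the map is also a $k$-equivalence for $\del$, so it is one on every $F^p/F^{p'}$, on every $\bar F^q/\bar F^{q'}$, and on total complexes. This gives the statements on de Rham cohomology, its two filtrations, and the two spectral sequences. These data determine the multiplicities of zigzags \cite{Ste21}. The map is also a $k$-equivalence on the homotopy fibre of $F^pA\oplus\bar F^qA\to A$. This fibre is quasi-isomorphic to the Schweitzer complex $S_{p,q}(A)$ of \cite[Section 3]{MS24}, up to a shift, and its cohomology in degrees $p+q$ and $p+q-1$ is $H^{p,q}_{BC}(A)$ and $H_A^{p-1,q-1}(A)$.
\end{proof}

\begin{lem}\label{lem:linear}
Let $\Lambda W\to\Lambda W'$ be a map of augmented differential graded algebras which are free graded-commutative on generators of degree $\geq1$. If its linear part $W\to W'$ is a $k$-equivalence, then so is the map.
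\end{lem}

\begin{proof}
The filtration by word length is finite in each degree. On its graded pieces we get the symmetric powers of $W\to W'$, which are $k$-equivalences by the K\"unneth formula.
\end{proof}

\section{Nilmanifolds with prescribed invariant forms}\label{sec:lie}

Fix $k\geq1$ and an admissible $B$. The projection $B\to B/B^{>k+2}$ is a $k$-equivalence, so in this section we assume $B^{>k+2}=0$.

\subsection{Lie models}
Let $A$ be a cbba and $\fL$ a Lie algebra in the category of bicomplexes. A \emph{flat connection} is an element
\[
\theta=\theta'+\theta''\in(A\otimes\fL)^{1,0}\oplus(A\otimes\fL)^{0,1}\quad\text{with}\quad(\del+\delbar)\theta+\tfrac12[\theta,\theta]=0.
\]
Putting $\Phi=\delbar\theta'$, this is equivalent to the system
\begin{equation}\label{MC}
\begin{aligned}
\del\theta'&=-\tfrac12[\theta',\theta'],&\del\theta''&=-\Phi-[\theta',\theta''],&\del\Phi&=[\Phi,\theta'],\\
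\delbar\theta'&=\Phi,&\delbar\theta''&=-\tfrac12[\theta'',\theta''],&\delbar\Phi&=0.
\end{aligned}
\end{equation}
By the Jacobi identity these formulas are consistent with $\del^2=\delbar^2=\del\delbar+\delbar\del=0$. They can be read as definitions in two ways.

If $\fL$ is finite dimensional and lies in bidegrees $p,q\leq0$, let $M(\fL)$ be the free graded-commutative algebra on the coefficients of $\theta',\theta'',\Phi\in M(\fL)\otimes\fL$, with differentials given by \eqref{MC}. It is a first quadrant cbba generated in degrees $\geq1$, and maps $M(\fL)\to A$ correspond to flat connections in $A\otimes\fL$.

Dually, let $\cL$ be the free graded Lie algebra on the coefficients of $\theta',\theta'',\Phi\in B^+\otimes\cL$, with differentials given by \eqref{MC}. A basis element of $B^{p,q}$ contributes generators of bidegrees $(1-p,-q)$, $(-p,1-q)$ and $(1-p,1-q)$. As $B$ is admissible, $\cL$ lies in bidegrees $p,q\leq 0$. Both constructions inherit a real structure for which $\theta$ is real. The conjugate of $\Phi+\frac12[\theta',\theta'']$ is its negative, so $\cL$ is freely generated by a rational, conjugation invariant, bigraded subspace $N$, in degrees $\geq-(k+1)$.

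From now on, let
\[
\fL=\cL/(\text{brackets of length}>k+1).
\]
The image of $\theta$ in $B\otimes\fL$ defines a map $M(\fL)\to B$.

\begin{prop}\label{prop:quillen}
The map $M(\fL)\to B$ is a $k$-equivalence.
\end{prop}

\begin{proof}
Consider only the differential $\delbar$. Both in $M(\fL)$ and in $\cL$, the coefficients of $\theta'$ and $\Phi$ span an acyclic complex. The coefficients of $\theta''$ generate in $M(\fL)$ the Chevalley--Eilenberg algebra $C(\fL)$ of $(\fL,\delbar)$. In $\cL$ they generate Quillen's Lie model $\cL_0$ of $(B,\delbar)$. Hence the inclusion $C(\fL)\to M(\fL)$ is a quasi-isomorphism. If $\fL_0$ denotes $\cL_0$ modulo brackets of length $>k+1$, then $\fL_0\to\fL$ is a quasi-isomorphism too, as one sees by filtering by bracket length. On $C(\fL)$ our map is the composite
\[
C(\fL)\longrightarrow C(\fL_0)\longrightarrow C(\cL_0)\longrightarrow B.
\]
The first arrow is a quasi-isomorphism by Lemma \ref{lem:linear}. The second is bijective in degrees $\leq k+2$, since $\cL_0$ is generated in degrees $\leq-1$. The third is a quasi-isomorphism by Quillen's theorem \cite{Qu69}, \cite[\S22]{FHT01}, because $B$ is of finite type with $B^0=\C$ and $B^1=0$.
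\end{proof}

\subsection{From bicomplexes to representations}
Put
\[
e=3(k+1)^2,\qquad\text{and let}\quad n\geq(k+3)e.
\]
Let $U=\C^n$, let $\bar U$ be its conjugate, and consider the abelian Lie algebra $\fv=U\oplus\bar U$ and the group $R=\GL(U)\times\GL(\bar U)$. These are the complexifications of the real Lie algebra $\C^n$ and the real Lie group $\GL_n(\C)$.

A \emph{module of order $\leq r$} is a finite dimensional representation $P$ of $\fv\rtimes R$ which, as a representation of $R$, is a sum of subrepresentations of spaces $(U^*)^{\otimes i}\otimes(\bar U^*)^{\otimes j}$ with $i+j\leq r$. The invariant cochains $(\Lambda U^*\otimes\Lambda\bar U^*\otimes P^*)^R$ of $\fv$ with values in $P^*$ form a first quadrant bicomplex. Let $P^\flat$ be the dual bicomplex, so that
\[
(P^\flat)^{-i,-j}=\Hom_R(\Lambda^iU^*\otimes\Lambda^j\bar U^*,P).
\]
The functor $\flat$ is exact, and its underlying bigraded space makes sense for representations of $R$ alone.

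\begin{lem}\label{lem:flat}
If the orders of $P_1$ and $P_2$ add up to at most $n$, the wedge product of cochains gives an isomorphism $(P_1\otimes P_2)^\flat\cong P_1^\flat\otimes P_2^\flat$ of bicomplexes. These isomorphisms are compatible with associativity and carry the flip to the Koszul symmetry.
\end{lem}

\begin{proof}
The wedge product is an associative and graded-commutative map of bicomplexes, so only bijectivity has to be checked. This is a statement about $R$, and we may treat its two factors separately. By the Littlewood--Richardson rule, an exterior power occurs in a tensor product of two irreducible polynomial representations only if both are exterior powers, and then it occurs once. In that case the product of the invariant cochains is nonzero, since $\Lambda^iU^*\otimes\Lambda^jU^*\to\Lambda^{i+j}U^*$ is nonzero for $i+j\leq n$.
\end{proof}

The spaces $(U^*)^\flat$ and $(\bar U^*)^\flat$ are lines in bidegrees $(-1,0)$ and $(0,-1)$. Under Lemma \ref{lem:flat}, the differentials $\del,\delbar$ of $P^\flat$ are the result of applying $\flat$ to the coactions $P\to U^*\otimes P$ and $P\to\bar U^*\otimes P$.

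\begin{lem}\label{lem:lift}
There is an ordinary rational nilpotent Lie algebra $\fn=\fn_1\oplus\dots\oplus\fn_{k+1}$, graded by bracket length, which is a module of order $\leq(k+1)^2$ with $\fv$ acting by derivations and $R$ by automorphisms, such that $\fn^\flat\cong\fL$. The action of $\fv$ does not decrease length.
\end{lem}

\begin{proof}
Let $\tilde N=\bigoplus N^{-i,-j}\otimes\Lambda^iU^*\otimes\Lambda^j\bar U^*$, regarded as an ungraded representation of $R$. Let $\fn$ be the free Lie algebra on $\tilde N$ modulo brackets of length $>k+1$. Then $\tilde N^\flat=N$, and Lemma \ref{lem:flat} gives $\fn^\flat=\fL$ as bigraded Lie algebras.

By the choice of $\tilde N$, applying $\flat$ is a bijection from $R$-maps $\tilde N\to P$ to bigraded maps $N\to P^\flat$. So the restrictions of $\del,\delbar$ to $N$ lift uniquely to $R$-maps $\tilde N\to U^*\otimes\fn$ and $\tilde N\to\bar U^*\otimes\fn$. These extend to an equivariant linear map from $\fv$ to the derivations of $\fn$. The commutators of these derivations are described by an $R$-map $\tilde N\to\Lambda^2\fv^*\otimes\fn$. After applying $\flat$, its three components are multiples of $\del^2$, $\del\delbar+\delbar\del$ and $\delbar^2$. Hence it vanishes, and $\fv$ acts on $\fn$. By uniqueness of the lifts, the action is rational.
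\end{proof}

\subsection{A complex structure from based loops}\label{sec:loops}
Consider the commutative algebra
\[
\mathcal A=\C[z,z^{-1}][x_i,\bar x_j,y_{ij}]_{1\leq i,j\leq n},
\]
where the $x_i$ span $U^*$, the $\bar x_j$ span $\bar U^*$, the $y_{ij}$ span $U^*\otimes\bar U^*$, and $z$ is $R$-invariant. Its real structure is given by $z\mapsto z^{-1}$, $x_i\leftrightarrow\bar x_i$ and $y_{ij}\mapsto y_{ji}$. Put $f=z+1$ and $a=\sqrt{-1}\,(z-1)$, so that $\bar f=f/z$ and $\bar a=a/z$. Let the standard basis vectors of $U$ and $\bar U$ act by the derivations
\begin{equation}\label{action}
u_i=f\frac{\del}{\del x_i}+a\sum_j\bar x_j\frac{\del}{\del y_{ij}},\qquad
\bar u_j=\bar f\frac{\del}{\del\bar x_j}+\bar a\sum_ix_i\frac{\del}{\del y_{ij}}.
\end{equation}
They commute, the only non-obvious case being $[u_i,\bar u_j]=(f\bar a-\bar fa)\,\del/\del y_{ij}=0$. Thus $\fv\rtimes R$ acts on $\mathcal A$. Evaluation at $z=-1$, $x=\bar x=y=0$ is an invariant real homomorphism $\ev\colon\mathcal A\to\C$.

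Give $x_i,\bar x_j,y_{ij}$ the weights $(1,0),(0,1),(1,1)$. For $\ell\geq1$, let $I_\ell\subset\mathcal A$ be spanned by the products $g(z)\mu$ such that
\begin{itemize}
\item $\mu$ is a monomial in $x,\bar x,y$ of weight $(w_1,w_2)$ with $w_1,w_2\leq\ell$;
\item $g$ is a Laurent polynomial with $g(1)=0$ and exponents in $[w_2-\ell,\ell-w_1]$.
\end{itemize}
By \eqref{action}, $I_\ell$ is a module of order $\leq2\ell$. Moreover $I_\ell\subset I_{\ell+1}$ and $I_\ell I_{\ell'}\subset I_{\ell+\ell'}$. The polynomials $z^j-1$, $j\neq0$, form a basis of the Laurent polynomials vanishing at $1$. Therefore
\[
I_\ell=I'_\ell\oplus I''_\ell,
\]
where $I'_\ell$ and $I''_\ell$ consist of the elements which are polynomial in $z$ and in $z^{-1}$, respectively. The two summands are conjugate, and each family is closed under products. The space $I'_\ell$ is stable under $U$, and $I''_\ell$ is stable under $\bar U$. In particular $I''^{\,\flat}_\ell$ is a $\delbar$-subcomplex of $I_\ell^\flat$.

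\begin{lem}\label{lem:key}
Suppose $2\ell\leq n$. With respect to $\delbar$, the quotient $I_\ell^\flat/I''^{\,\flat}_\ell$ is acyclic, and $\ev\colon I''^{\,\flat}_\ell\to\C$ is surjective with a kernel whose cohomology lies in degrees $\leq-\ell$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:flat}, in the weights occurring here $\flat$ turns the polynomial ring in $x,\bar x,y$ into the free graded-commutative algebra on odd generators $\xi,\eta$ of bidegrees $(-1,0)$, $(0,-1)$ and an even generator $\zeta$ of bidegree $(-1,-1)$. Write $t=z^{-1}$. By \eqref{action}, with suitable signs for the generators,
\[
\delbar\xi=0,\qquad\delbar\eta=\bar f=1+t,\qquad\delbar\zeta=\bar a\,\xi.
\]
The differential preserves $w_1$, so fix $w_1=w$. The monomials of this weight come in pairs $\mu,\mu\eta$, where $\mu=1$ if $w=0$, and $\mu\in\{\zeta^w,\xi\zeta^{w-1}\}$ if $w\geq1$. Filtering by the exponent of $\zeta$, the differential on each pair is multiplication of the coefficient by $\pm(1+t)$.

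In the quotient there is nothing of weight $w=\ell$. For $w<\ell$, each monomial has the same coefficient space, with basis $z^j-1$ for $1\leq j\leq\ell-w$. Modulo polynomials in $t$,
\[
(1+t)(z^j-1)\equiv(z^j-1)+(z^{j-1}-1).
\]
So multiplication by $1+t$ is bijective, and the quotient is acyclic.

In $I''^{\,\flat}_\ell$, the coefficient space of a monomial of weight $(w,w_2)$ is the space $P_{\ell-w_2}$ of polynomials in $t$ of degree $\leq\ell-w_2$ which vanish at $1$. For $r\geq1$, multiplication by $1+t$ embeds $P_{r-1}$ in $P_r$ as the kernel of evaluation at $t=-1$. For $w=0$ the cohomology is therefore $\C$, detected by $\ev$. For $1\leq w<\ell$ we are left with the complex $\C\zeta^w\to\C\xi\zeta^{w-1}$, whose differential is multiplication by $\pm w\,\bar a(-1)\neq0$. The part of weight $w=\ell$ lies in degrees $\leq-\ell$.
\end{proof}

Now define
\[
\fm=\bigoplus_{s=1}^{k+1}\fn_s\otimes I_{s(k+1)}\subset\fn\otimes\mathcal A,\qquad\fg=\fv\ltimes\fm.
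\]
By the properties of the $I_\ell$, the space $\fm$ is a Lie subalgebra and a module of order $\leq e$. The Lie algebra $\fg$ is rational. It is nilpotent, since $\fm$ raises bracket length while $\fv$ lowers weight. The decomposition of $I_\ell$ gives $\fm=\fm'\oplus\fm''$, and
\[
\fg^{1,0}=U\oplus\fm',\qquad\fg^{0,1}=\bar U\oplus\fm''
\]
are complementary, conjugate, $R$-invariant subalgebras defined over $\Q(i)$. So they define an integrable rational complex structure on the real form of $\fg$, and $\Lambda\fg^*$ is a cbba with an action of $R$.

\begin{prop}\label{prop:fibre}
There is a $k$-equivalence of cbba's $M(\fL)\to(\Lambda\fg^*)^R$.
\end{prop}

\begin{proof}
Let $W=(\Lambda\fv^*\otimes\fm^*)^R$. As $n\geq(k+3)e$, Lemma \ref{lem:flat} shows that $(\Lambda\fv^*\otimes\Lambda^r\fm^*)^R$ is the $r$-th graded symmetric power of $W$ for $r\leq k+3$. In particular $(\Lambda\fg^*)^R$ agrees with the free algebra on $W$ in degrees $\leq k+3$.

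Up to a shift by one degree, $W$ is dual to the Lie algebra $\fm^\flat$. The differential of an element of $W$ is the sum of the differential of $\fv$-cochains and the dual of the bracket of $\fm$. In other words, the canonical element $\theta\in W\otimes\fm^\flat$ satisfies $(\del+\delbar)\theta+\frac12[\theta,\theta]=0$. Write $W=W'\oplus W''$ according to $\fm=\fm'\oplus\fm''$. Since $\fm'^*$ and $\fm''^*$ consist of forms of types $(1,0)$ and $(0,1)$, the components of $\theta$ in $W'\otimes\fm'^{\,\flat}$ and $W''\otimes\fm''^{\,\flat}$ have bidegrees $(1,0)$ and $(0,1)$. Thus $\theta$ is a real flat connection. The map $\ev\colon\fm\to\fn$ is an equivariant homomorphism of Lie algebras, and the image of $\theta$ under $\ev^\flat\colon\fm^\flat\to\fL$ defines the required map.

To see that it is a $k$-equivalence, we may restrict it to the quasi-isomorphic subalgebra $C(\fL)$. By Lemma \ref{lem:linear} it then suffices to consider the linear parts for $\delbar$. The linear part of $\delbar$ preserves $W''$. Up to the shift, the complexes $W''$ and $W/W''$ are dual to $(\fm''^{\,\flat},\delbar)$ and $(\fm^\flat/\fm''^{\,\flat},\delbar)$. The generators of $C(\fL)$ are mapped into $W''$ by the dual of $\ev^\flat\colon\fm''^{\,\flat}\to\fL$.

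Filter by bracket length. The graded pieces of $\fm^\flat/\fm''^{\,\flat}$ and of the kernel of $\fm''^{\,\flat}\to\fL$ are the tensor products of the graded pieces of $\fL$ with the two complexes of Lemma \ref{lem:key}, for $\ell=s(k+1)$. As $\fL$ lies in degrees $\leq0$, the first is acyclic and the second has cohomology only in degrees $\leq-(k+1)$. Hence the linear part of our map is injective, and its cokernel has no cohomology in degrees $\leq k+1$.
\end{proof}

\section{A base with acyclic flat bundles}

We regard $\Gamma_0=\SL_n(\Z[i])$ as a subgroup of $R^1=\SL(U)\times\SL(\bar U)$ via $g\mapsto(g,\bar g)$. An irreducible representation of $R^1$ is called \emph{$m$-small} if it occurs in a tensor product of at most $m$ factors $U,\bar U,U^*,\bar U^*$. By a flag manifold we mean a product $\Fl_D\times\PP^{D'}$, where $\Fl_D$ is the variety of complete flags in $\C^D$.

\begin{prop}\label{prop:base}
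Given $k$ and $m$, for all large $n$ there are a connected compact complex manifold $Y$, a homomorphism $\pi_1(Y)\to\Gamma_0$ and a flag manifold $Q$ such that:
\begin{enumerate}
\item $H^{p,q}_{\delbar}(Y;E)=0$ for $p+q\leq k$, whenever $E$ is the flat bundle of a non-trivial $m$-small representation;
\item there are $k$-equivalences of cbba's $H^*(Q)\leftarrow M_Q\to A_Y$.
\end{enumerate}
\end{prop}

We first find a finite complex with the analogous topological properties, and then replace it by a hyperbolic group.

\begin{lem}\label{lem:borel}
For $n$ large there is a finite connected complex $K$ with $\pi_1(K)=\Gamma_0$ such that $H^j(K;\C)=0$ for $1\leq j\leq k+5$, and $H^j(K;E)=0$ for $j\leq k+5$ and all non-trivial $m$-small $E$.
\end{lem}

\begin{proof}
We use Borel's stability theorems \cite{Bo74}, \cite{Bo81}. In a range of degrees which tends to infinity with $n$, for fixed $m$, they state that $H^*(\Gamma_0;E)=0$ for non-trivial $m$-small $E$, and that $H^*(\Gamma_0;\Q)$ is an exterior algebra on classes of degrees $3,5,7,\dots$. Represent integral multiples of the generators of degree $\leq k+7$ by a map $B\Gamma_0\to\prod_jK(\Z,2j+1)$, and let $K'$ be its homotopy fibre. Then $K'\to B\Gamma_0$ is a principal fibration with simply connected fibre $\prod_jK(\Z,2j)$, whose fundamental classes transgress to the chosen classes. By the Serre spectral sequence, $K'$ has the required cohomology. Arithmetic groups have classifying spaces with finite skeleta, so $K'$ has a model with finite skeleta too. Let $K$ be its $(k+6)$-skeleton.
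\end{proof}

\begin{lem}\label{lem:group}
For every finite connected complex $K$ there is a hyperbolic group $\Gamma$ acting properly and cocompactly on a CAT(0) cube complex, with quotient homotopy equivalent to $K$. It has a torsion-free normal subgroup of finite index.
\end{lem}

\begin{proof}
We may take $K$ to be a flag simplicial complex with at least one edge. Let $V$ and $S$ be its sets of vertices and edges. Let $L$ be the poset of subsets $T\subset S$, including $\emptyset$, whose members lie in a common simplex of $K$. Since $K$ is flag, $L$ is the face poset of a flag complex.

Each $s\in S$ acts on $V$ by transposing its endpoints. By a theorem of Otto \cite{Ot12}, see \cite[Lemma 3.3]{CO19}, the permutation group so generated is a quotient of a finite group $G$, generated by involutions indexed by $S$, which has no coset cycles of length at most four. Write $G_T$ for the subgroup generated by $T\subset S$, and call the sets $gG_T$ cosets. The absence of coset cycles of lengths two, three and four gives:
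\begin{enumerate}
\item[(a)] $G_T\cap G_{T'}=G_{T\cap T'}$;
\item[(b)] three pairwise intersecting cosets have a common element;
\item[(c)] if each of the cosets $C_0,C_1,C_2,C_3$ meets the next one in cyclic order, then $C_0$ meets $C_2$ or $C_1$ meets $C_3$.
\end{enumerate}
By (a) and induction, (b) holds for any number of cosets.

Let $\Sigma$ be the connected finite cube complex whose vertices are the cosets $gG_T$ with $T\in L$, and whose cubes are the intervals for inclusion. The link of $gG_T$ is the join of the link of $T$ in $L$ with the nerve $\Delta$ of the cosets $hG_{T\setminus\{s\}}\subset gG_T$, $s\in T$. By (b) the complex $\Delta$ is flag, and by (c) it has no induced $4$-cycle. Hence the universal cover $\tilde\Sigma$ is CAT(0). Let $G$ act on $V$ from the right, let $G_1$ be the stabilizer of a vertex, and let $\Gamma$ be the group of lifts to $\tilde\Sigma$ of the left action of $G_1$ on $\Sigma$. It acts properly and cocompactly, and $\pi_1(\Sigma)$ is a torsion-free normal subgroup of finite index.

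\emph{Hyperbolicity.} A finite dimensional CAT(0) cube complex is hyperbolic if its isometrically embedded square grids have bounded size \cite[Theorem 3.1]{Ge19}. The convex hull of a grid is a product, so it suffices to show that in any convex product subcomplex $Z_1\times Z_2\subset\tilde\Sigma$ some factor has diameter at most $2|S|$. Orient each edge towards the smaller coset. Opposite edges of a square are oriented alike, and directed paths have length at most $|S|$. Suppose that any two outgoing edges at a vertex of $Z_1$ span a square. Then, by the diamond lemma, all vertices of $Z_1$ are joined by directed paths to one vertex, and $Z_1$ has diameter at most $2|S|$. So if both diameters were larger, each factor would have a vertex with two outgoing edges not spanning a square. By convexity these four edges would give an induced $4$-cycle in some $\Delta$, which is impossible.

\emph{The quotient.} The complex $\Sigma$ is the realization of the poset of its vertices, so
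\[
\tilde\Sigma/\Gamma=G_1\backslash\Sigma=\hocolim_{T\in L}G_1\backslash G/G_T=\hocolim_{T\in L}V/G_T.
\]
The orbits of $G_T$ on $V$ are the components of the graph $(V,T)$, and each spans a simplex of $K$. Let $K_T\subset K$ be the union of these disjoint simplices. Then $K_T\to V/G_T$ is a homotopy equivalence, natural in $T$. Over the interior of a simplex $\sigma$, the fibre of $\hocolim_TK_T\to K$ is the realization of the poset $\{T\in L:\sigma\subset K_T\}$. If $S_\sigma$ is the set of edges of $\sigma$, the inclusions $T\subset T\cup S_\sigma\supset S_\sigma$ contract this poset. Thus $\tilde\Sigma/\Gamma\simeq K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:base}]
Apply Lemma \ref{lem:group} to the complex of Lemma \ref{lem:borel}. We get a surjection $\Gamma\to\pi_1(K)=\Gamma_0$. As the cube complex is contractible and the stabilizers are finite, $H^*(\Gamma;E)=H^*(K;E)$ for every complex representation $E$ of $\Gamma_0$.

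\emph{The manifold.} By Douba--Fl\'echelles--Weisman--Zhu \cite{DFWZ23}, every hyperbolic group acting properly and cocompactly on a CAT(0) cube complex has a projective Anosov representation into some $\SL_r(\mathbb R)$. That is, the ratio of the two largest singular values grows exponentially with word length. This property persists if we complexify and add a trivial summand. So $\Gamma$ has a projective Anosov representation on $\C^D=\C^r\oplus\C^{D-r}$, for any $D\geq r$. Its limit maps assign to $t\in\del\Gamma$ a line $\lambda_t\subset\C^r$ and a hyperplane $H_t\oplus\C^{D-r}$ containing it. By \cite[\S1]{KLP18}, see also \cite{GW12}, $\Gamma$ acts properly and cocompactly on the complement $\Omega\subset\Fl_D$ of the closed set
\[
\mathcal T=\{F_\bullet:\ \lambda_t\subset F_j\subset H_t\oplus\C^{D-r}\text{ for some }t\text{ and }j\}.
\]
Indeed, the position of a flag relative to a line in a hyperplane is a pair of distinct indices: the first step at which it contains the line, and the first at which it leaves the hyperplane. Opposition exchanges the two, so the closed condition that the first is smaller is a balanced thickening in the sense of \cite{KLP18}.

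Let $h=\lfloor D/2\rfloor$. For a flag in $\mathcal T$, either $F_h$ meets $\C^r$ non-trivially or $F_h$ does not project onto $\C^r$. Thus $\mathcal T$ lies in a subvariety $Z$ of codimension $c\geq h-r+1$. For a locally free sheaf $\mathcal F$, the local cohomology sheaves $\mathcal H^j_Z(\mathcal F)$ vanish for $j<c$ \cite{Sch61}. Since $R\Gamma_{\mathcal T}=R\Gamma_{\mathcal T}\circ R\Gamma_Z$, we get $H^j_{\mathcal T}(\mathcal F)=0$ for $j<c$. So removing $\mathcal T$ does not change Dolbeault cohomology in degrees $<c-1$, and the same holds after taking the product with any complex manifold.

Let $\bar\Gamma$ be a finite quotient of $\Gamma$ with torsion-free kernel. By Serre's construction \cite{Se58}, there is a smooth complete intersection $P\subset\PP^{D'}$ of any prescribed dimension on which $\bar\Gamma$ acts freely through a linear representation. Then $\Gamma$ acts freely, properly and cocompactly on $\Omega\times P$. Put
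\[
Y=\Gamma\backslash(\Omega\times P),\qquad Q=\Fl_D\times\PP^{D'},
\]
with $D$ and $\dim P$ large. By the above and the Lefschetz theorem, the restriction from $Q$ to $\Omega\times P$ is an isomorphism on Dolbeault cohomology in degrees $\leq k+5$. The action of $\Gamma$ on this cohomology is trivial, since it acts on $Q$ through a connected group.

\emph{Its cohomology.} Consider the Cartan--Leray spectral sequence
\[
H^i\big(\Gamma;H^{p,j}_{\delbar}(\Omega\times P)\otimes E\big)\Longrightarrow H^{p,i+j}_{\delbar}(Y;E).
\]
Together with Lemma \ref{lem:borel}, it proves (1). For trivial $E$ it gives $H_{\delbar}(Y)\cong H^*(Q)$ in degrees $\leq k+4$.

The ring $H^*(Q)$ is generated by the Chern classes $c_1,\dots,c_{D-1}$ of the tautological line bundles and by the hyperplane class $c_0$. Put $c_D=-(c_1+\dots+c_{D-1})$. The relations are $c_0^{D'+1}$ and the elementary symmetric polynomials $\sigma_2,\dots,\sigma_D$ in $c_1,\dots,c_D$, which form a regular sequence. The line bundles are $\Gamma$-equivariant, so they descend to $Y$, and we use the same letters for real Chern forms there. Representing a monomial basis by the corresponding forms gives a $(k+3)$-equivalence of bicomplexes $H^*(Q)\to A_Y$. By Lemma \ref{lem:range}, a closed form of pure type and degree $\leq k+2$ on $Y$ with zero Dolbeault class is therefore $\del\delbar$-exact. Hence, for $2\leq j\leq J:=\lfloor k/2\rfloor+1$, there are real $(j-1,j-1)$-forms $w_j$ with $\sqrt{-1}\,\del\delbar w_j=\sigma_j$. Let
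\[
M_Q=\Lambda(c_0,\dots,c_{D-1},\,w_j,\del w_j,\delbar w_j:\ 2\leq j\leq J),\qquad\sqrt{-1}\,\del\delbar w_j=\sigma_j.
\]
It maps to $A_Y$, and it maps to $H^*(Q)$ by $w_j\mapsto0$. For $\delbar$ it is the Koszul complex of $\sigma_2,\dots,\sigma_J$, tensored with a free algebra on an acyclic complex. Its cohomology is thus $\C[c_0,\dots,c_{D-1}]/(\sigma_2,\dots,\sigma_J)$, which agrees with $H^*(Q)$ in degrees $\leq2J+1$. As $2J+1\geq k+2$, both maps are $k$-equivalences.
\end{proof}

\section{Realization}

\begin{thm}\label{main}
For every $k\geq1$ there is a flag manifold $Q$ with the following property. For every admissible cbba $B$ there is a connected compact complex manifold $X$ such that $A_X$ and $B\otimes H^*(Q)$ are connected by a chain of $k$-equivalences of cbba's with real structure.
\end{thm}

\begin{proof}
Let $e=3(k+1)^2$ and $m=(k+2)e$. Choose $n\geq(k+3)e$ so large that Proposition \ref{prop:base} applies. This fixes $Y$ and $Q$ in terms of $k$ alone. As before we may assume $B^{>k+2}=0$. Let $\fL$ and $\fg$ be as in Section \ref{sec:lie}.

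The group $\Gamma_0$ acts on the rational form of $\fg$ through an algebraic representation, so it preserves a lattice there. A sufficiently divisible multiple of this lattice is closed under the Baker--Campbell--Hausdorff product. We obtain a compact nilmanifold $F$ with an invariant rational complex structure, on which $\Gamma_0$ acts by biholomorphisms. By Console--Fino \cite{CF01}, for a rational complex structure the inclusion $\Lambda\fg^*\to A_F$ is an isomorphism on Dolbeault cohomology. Let
\[
X=(\tilde Y\times F)/\pi_1(Y)\longrightarrow Y
\]
be the flat holomorphic bundle associated with $\pi_1(Y)\to\Gamma_0$.

The forms on $Y$ with values in the flat bundle of cbba's $\Lambda\fg^*$ are a sub-cbba $A(Y;\Lambda\fg^*)\subset A_X$. Over a polydisc in $Y$, this inclusion is a $\delbar$-quasi-isomorphism by the K\"unneth formula and the theorem of Console--Fino. Both sides are the global sections of bounded complexes of fine sheaves on $Y$, so the inclusion is a $\delbar$-quasi-isomorphism globally.

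Split the bicomplex $\Lambda\fg^*$ into its $R^1$-invariant part and the sum $C$ of the other isotypic components. Then
\[
A(Y;\Lambda\fg^*)=\big(A_Y\otimes(\Lambda\fg^*)^{R^1}\big)\oplus A(Y;C).
\]
In degrees $\leq k+2$, all irreducible constituents of $\Lambda\fg^*$ are $m$-small. Filtering $A(Y;C)$ by the degree in $C$ and using Proposition \ref{prop:base}(1), we see that it has no Dolbeault cohomology in degrees $\leq k$. Since $n>m$, no nonzero power of either determinant occurs in $\Lambda\fg^*$ in degrees $\leq k+2$, so there the invariants of $R^1$ and of $R$ coincide. Hence $A_Y\otimes(\Lambda\fg^*)^R\to A_X$ is a $k$-equivalence. Combining this with Propositions \ref{prop:quillen}, \ref{prop:fibre} and \ref{prop:base}(2), we obtain $k$-equivalences
\[
B\otimes H^*(Q)\longleftarrow M(\fL)\otimes M_Q\longrightarrow(\Lambda\fg^*)^R\otimes A_Y\longrightarrow A_X.\qedhere
\]
\end{proof}

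Taking $B$ with zero differentials and applying Lemma \ref{lem:range} gives the following. In particular, a Hodge decomposition through a fixed degree puts no further constraint on the ring off the axes, up to the factor $H^*(Q)$.

\begin{cor}
Let $H$ be an admissible cbba with zero differentials. For every $k$ there is a compact complex manifold whose Bott--Chern, Dolbeault and de Rham cohomology rings all agree with $H\otimes H^*(Q)$ in degrees $<k$.
\end{cor}

At the other extreme we may take the product to be trivial. Recall that the multiplicities of zigzags determine the dimensions of all the usual cohomology groups \cite{Ste21}.

\begin{cor}
Let $Z_1,\dots,Z_r$ be distinct shapes of zigzags lying in bidegrees $p,q\geq1$, no two of them conjugate. As $X$ runs through the connected compact complex manifolds, the vectors of multiplicities of $Z_1,\dots,Z_r$ in $A_X$ are Zariski dense in $\C^r$ and take every value modulo every positive integer.
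\end{cor}

\begin{proof}
Choose $k$ larger than all degrees occurring. Enlarging the list, we may assume that it contains, up to conjugation, all shapes in the region $p,q\geq1$, $p+q<k$. For $v\in\Z_{\geq0}^r$, let $B^+$ consist of $v_i$ copies of $Z_i$ and, if $Z_i$ is not self-conjugate, $v_i$ copies of its conjugate. Give $B^+$ the zero product. As a bicomplex, $B\otimes H^*(Q)$ is the sum of $B$ and of $b_{2j}(Q)$ copies of its shift by $(j,j)$ for each $j\geq1$. By Theorem \ref{main} and Lemma \ref{lem:range}, the multiplicity vector of $X$ is $v_0+Tv$. Here $v_0$ and $T$ depend only on $k$, and $T$ is an integer matrix which is unitriangular when the shapes are ordered by degree. Both claims follow.
\end{proof}

\begin{cor}
Suppose that an ad hoc triple or quadruple ABC--Massey product, in the sense of \cite[Section 3.2]{MS24}, is defined in an admissible cbba $B$. If $k$ is large, the corresponding product on the manifold $X$ of Theorem \ref{main} is defined, and it is trivial if and only if it is trivial in $B$.
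\end{cor}

\begin{proof}
The cbba $B$ is a retract of $B\otimes H^*(Q)$, so by functoriality the product is trivial in one if and only if it is trivial in the other. The proof of invariance under weak equivalences in \cite[Proposition 3.11, Remark 3.12]{MS24} only uses cohomology groups of Schweitzer complexes in degrees bounded by the sum of the degrees of the inputs. By the proof of Lemma \ref{lem:range}, it applies to $k$-equivalences for $k$ large.
\end{proof}

\begin{rem}
Theorem \ref{main} fails for arbitrary connected first quadrant cbba's. Let $B=\C\oplus\C\alpha\oplus\C\bar\alpha$, with $\alpha$ of bidegree $(1,0)$, zero differentials, and $\alpha\bar\alpha=0$. A realization with $k\geq3$ would carry a nonzero closed holomorphic $1$-form $\alpha$ with $\sqrt{-1}\,\alpha\wedge\bar\alpha=\sqrt{-1}\,\del\delbar\varphi$ for a real function $\varphi$. Then $\varphi$ would be plurisubharmonic and non-constant on a compact connected manifold, which is impossible.
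\end{rem}

Thus there are genuine restrictions on the axes, and this one comes from positivity.

\begin{question}
Which cbba's with non-trivial terms on the axes can be realized in a range of degrees? Can the factor $H^*(Q)$ be omitted for admissible ones?
\end{question}

\end{document}
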